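\documentclass[]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Sch}{{\mathbb S}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\renewcommand{\k}{\Bbbk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
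\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Chen ranks and the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F14; Secondary 13D02, 14M15}
\keywords{Chen ranks, resonance scheme, linearized Alexander invariant}

\begin{abstract}
A theorem of Cohen and Schenck computes the large degree Chen ranks of a $1$-formal group whose resonance components are isotropic, projectively disjoint, and reduced. We give a short, elementary proof. When the linearized Alexander invariant is written in terms of functions of two vectors, the theorem follows from one differentiation, the Jacobi identity, and Nakayama's lemma. As a supplement, we give a short proof of the effective version due to Aprodu, Farkas, Raicu, and Suciu.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

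Let $G$ be a finitely presented group, and $G''$ the second term of its derived series. The rank of the $k$-th lower central series quotient of $G/G''$ is called the $k$-th Chen rank of $G$, and is denoted by $\theta_k(G)$. For the free group on $m$ generators, Chen \cite{Ch} found that
\[
\theta_k(F_m)=(k-1)\binom{m+k-2}{k}\qquad (k\ge 2).
\]
Suciu \cite{Su} conjectured that, in large degree, the Chen ranks of a hyperplane arrangement group are sums of these numbers, with one term for each component of the resonance variety.

To define this variety, fix an algebraically closed field $\k$ of characteristic zero. Write $V=H^1(G;\k)$, and let $\mu\colon\bw^2V\to H^2(G;\k)$ be the cup product. Then
\[
\RR^1(G)=\{a\in V\mid \mu(a\wedge b)=0\text{ for some $b\in V$ with }a\wedge b\neq0\}\cup\{0\}.
\]
By a component we always mean a nonzero irreducible component. When $G$ is $1$-formal, that is, when its Malcev Lie algebra is the completion of a quadratic Lie algebra, the components are linear subspaces, see Dimca-Papadima-Suciu \cite{DPS}. A subspace $L$ is \emph{$0$-isotropic} if $\mu(\bw^2L)=0$, and two subspaces are \emph{projectively disjoint} if their intersection is zero. The annihilator of the linearized Alexander invariant $\B$, recalled in Section \ref{sec:setup}, makes $\RR^1(G)$ a scheme. As in \cite{CS}, a component with prime ideal $\q$ is \emph{reduced} if the $\q$-primary component of $\ann\B$ is $\q$. This is a condition at the generic point, and assumes nothing about embedded primes.

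Our purpose is to give a simple proof of the following result.

\begin{theo}[Cohen-Schenck \cite{CS}]\label{thm:main}
Suppose that $G$ is finitely presented and $1$-formal, and that the components of $\RR^1(G)$ are {\rm(i)} $0$-isotropic, {\rm(ii)} pairwise projectively disjoint, and {\rm(iii)} reduced. If $h_m$ of these components have dimension $m$, then
\begin{equation}\label{eq:main}
\theta_k(G)=(k-1)\sum_{m\ge2}h_m\binom{m+k-2}{k}
\end{equation}
for all sufficiently large $k$.
\end{theo}

In \cite{CS}, the group is also required to have a commutator-relators presentation. Aprodu-Farkas-Raicu-Suciu \cite{AFRS1} gave a second proof, and noted that this requirement can be dropped. Both proofs compare $\B$ with a direct sum of modules attached to the components, an idea used by Schenck-Suciu \cite{SS} to bound the Chen ranks of arrangements from below. Both also pass through a linear condition on each component, discovered in \cite{CS} and called separability in \cite{AFRS1}. We keep this outline. The work lies in two implications, and it is their proofs that we replace.

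The first is that separability makes the comparison map a local isomorphism. This is proved in \cite{CS} with initial terms and a Fitting ideal, and in \cite[\S4]{AFRS1} with presentations of the stalks of a sheaf in adapted bases and local coordinates. Here it is a single instance of the Jacobi identity (Proposition \ref{prop:jacobi}). The second is that a reduced component is separable. In \cite{CS}, a relation violating separability is put in normal form, and an auxiliary module is built from it and resolved by mapping cones; see \cite[\S5]{AFRS1} for another treatment. Here we write the assumption of reducedness as a polynomial identity, and differentiate it once (Proposition \ref{prop:derivative}). Neither step needs a basis, a normal form, or a sheaf. Apart from Nakayama's lemma and the exactness of the Koszul complex, we quote only the theorem of Papadima-Suciu \cite{PS} identifying Chen ranks with the Hilbert function of $\B$, from which the earlier proofs also start.

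The proof of Theorem \ref{thm:main} ends in Section \ref{sec:proof}. Section \ref{sec:effective} is a supplement, devoted to the following sharpening.

\begin{theo}[Aprodu-Farkas-Raicu-Suciu \cite{AFRS2}]\label{thm:effective}
Under the hypotheses of Theorem \ref{thm:main}, formula \eqref{eq:main} holds for all $k\ge\max\{2,b_1(G)-1\}$.
\end{theo}

The proof in \cite{AFRS2} develops vanishing theorems on a blow-up of a Grassmannian. We show that the classical theorem of Bott suffices, with no blow-up. That every arrangement group satisfies the hypotheses is a separate matter, not treated here; see \cite{AFRS3} and the discussion in \cite{AFRS2}.

\section{Preliminaries}\label{sec:setup}

\subsection{Functions of two vectors}
Let $U$ be a vector space of dimension $m$. We regard $\Sym(U^*)\otimes U^*$ as the space of polynomial functions of $(a,b)\in U\times U$ which are linear in $b$. It is graded by total degree, and $p\in\Sym(U^*)$ acts on it as multiplication by $p(a)$. In the Koszul complex $(\Sym(U^*)\otimes\bw^\bullet U^*,\partial)$, the differential $\partial_2$ sends $x\wedge y$ to the alternating form
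\[
[x,y](a,b)=x(a)y(b)-y(a)x(b).
\]
We identify $x\wedge y$ with this form, and write $[X,Y]$ for the span of the $[x,y]$ with $x\in X$ and $y\in Y$. The equation $\partial_2\partial_3=0$ is the Jacobi identity
\begin{equation}\label{eq:jacobi}
x[y,z]=y[x,z]-z[x,y]\qquad(x,y,z\in U^*).
\end{equation}

Let $\F(U)=\im\partial_2$ be the module of functions generated by the alternating forms. By exactness, $\F(U)=\ker\partial_1\cong\coker\partial_3$. Since $\partial_1\colon\Sym^{k-1}(U^*)\otimes U^*\to\Sym^k(U^*)$ is onto, for $k\ge2$ we have
\begin{equation}\label{eq:free}
\dim\F(U)_k=m\binom{m+k-2}{k-1}-\binom{m+k-1}{k}=(k-1)\binom{m+k-2}{k}.
\end{equation}

\subsection{Linearized Alexander invariant}
Put $H=V^*=H_1(G;\k)$ and $S=\Sym(H)$. Let $K\subseteq[H,H]$ be the image of the dual of $\mu$, that is, the space of alternating forms on $V$ which vanish on $\ker\mu$. The linearized Alexander invariant, called the Koszul module in \cite{AFRS1}, is the graded $S$-module
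\begin{equation}\label{eq:B}
\B=\frac{S\otimes\bw^2H}{\im\partial_3+S\otimes K}=\F(V)/SK.
\end{equation}
In our grading, its generators have degree $2$.

\begin{thm}[Papadima-Suciu {\cite[Thms.~4.2 and 6.2]{PS}}]\label{thm:PS}
If $G$ is finitely presented and $1$-formal, then $\theta_k(G)=\dim\B_k$ for every $k\ge2$.
\end{thm}

\subsection{Resonance}
By definition, $\RR^1(G)$ is the union of the origin and the $0$-isotropic planes in $V$. Each of these planes lies in a component, so every component has dimension at least $2$.

For $a\in V$, let $\m_a\subset S$ be the maximal ideal of $a$, and denote localization at $\m_a$ by a subscript $a$. The next fact is well known, see \cite[Lem.~2.4]{PS2}.

\begin{lem}\label{lem:support}
If $a\notin\RR^1(G)$, then $\B_a=0$.
\end{lem}

\begin{proof}
By \eqref{eq:B}, the dual of $\B/\m_a\B$ consists of those $g\in\bw^2V$ for which $a\wedge g=0$ and $\mu(g)=0$. As $a\ne0$, the first equation gives $g=a\wedge b$ for some $b$. The second then gives $g=0$, because $a\notin\RR^1(G)$. Now apply Nakayama's lemma.
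\end{proof}

\section{Chen ranks from the Jacobi identity}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Let $L$ be a component of $\RR^1(G)$. Write $Y\subseteq H$ for the space of linear forms vanishing on $L$, and $\q=SY$ for the ideal of $L$. By (i), the forms in $K$ vanish on $L\times L$. So restriction of functions to $L\times L$ defines a surjection of graded $S$-modules
\[
\pi_L\colon\B\longrightarrow\F(L),
\]
where $S$ acts on $\F(L)$ through $S/\q=\Sym(L^*)$.

\emph{The kernel $\N$ of $\pi_L$ is generated by the image of $[H,Y]$.} Indeed, write $H=X\oplus Y$. By \eqref{eq:jacobi}, we have $Y\cdot[X,X]\subseteq S\cdot[H,Y]$, and so
\[
\F(V)=\Sym(X)\cdot[X,X]+S\cdot[H,Y].
\]
Restriction kills the second summand. It is injective on the first, since it maps $X$ isomorphically to $L^*$.

The condition which controls $\N$ is
\begin{equation}\label{eq:sep}
[H,Y]\subseteq K+[Y,Y].
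\end{equation}
This is the condition $I_L=J_L$ of \cite{CS}, in the dual form found in \cite[\S3.1]{AFRS1}.

\begin{prop}\label{prop:jacobi}
If \eqref{eq:sep} holds, then $\N_a=0$ for every nonzero $a\in L$.
\end{prop}

\begin{proof}
By \eqref{eq:sep}, the classes of the forms $[y,z]$ with $y,z\in Y$ generate $\N$. Choose $x\in H$ with $x(a)\neq0$. In $\B$, we have
\[
x[y,z]=y[x,z]-z[x,y]\in\q\N.
\]
Thus $x\N\subseteq\q\N\subseteq\m_a\N$. Since $x$ is a unit in $S_a$, Nakayama's lemma gives $\N_a=0$.
\end{proof}

\begin{prop}\label{prop:derivative}
If the $0$-isotropic component $L$ is reduced, then \eqref{eq:sep} holds.
\end{prop}

\begin{proof}
Let $g\in\bw^2V$ be annihilated by $K$ and by $[Y,Y]$, and fix $y\in Y$. By duality, we must show that $[x,y](g)=0$ for all $x\in H$. The annihilator of $[Y,Y]$ is $V\wedge L$, so $g=\sum_iu_i\wedge l_i$ with $u_i\in V$ and $l_i\in L$. Hence
\[
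[x,y](g)=-x(c),\qquad\text{where }c=\sum\nolimits_iy(u_i)\,l_i.
\]

Suppose that $c\ne0$. Because $L$ is reduced, $sy\in\ann\B$ for some $s\in S\smallsetminus\q$. Because $\dim L\ge2$, there is a point $a_0\in L$, not a multiple of $c$, with $s(a_0)\neq0$. Pick an alternating form $w$ with $w(a_0,c)\neq0$. The vanishing of $syw$ in $\B$ is an identity of functions on $V\times V$,
\[
s(a)\,y(a)\,w(a,b)=\sum\nolimits_jp_j(a)\,\kappa_j(a,b),\qquad p_j\in S,\ \kappa_j\in K.
\]
Substitute $(a,b)=(a_0+tu_i,\,l_i)$, and differentiate at $t=0$. Since $y(a_0)=0$, and $\kappa_j(a_0,l_i)=0$ by isotropy, the result is
\[
s(a_0)\,y(u_i)\,w(a_0,l_i)=\sum\nolimits_jp_j(a_0)\,\kappa_j(u_i,l_i).
\]
Summing over $i$ gives $s(a_0)\,w(a_0,c)=\sum_jp_j(a_0)\,\kappa_j(g)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Localize the map
\[
\pi=(\pi_L)\colon\B\longrightarrow\bigoplus\nolimits_L\F(L)
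\]
at a point $a\neq0$ of $V$. The summands with $a\notin L$ vanish, since $\F(L)$ is killed by the ideal of $L$. If $a\notin\RR^1(G)$, then both sides vanish, by Lemma \ref{lem:support}. Otherwise, by (ii), $a$ lies in exactly one component $L$, and the surjection $(\pi_L)_a$ is injective by Propositions \ref{prop:jacobi} and \ref{prop:derivative}. In either case, $\pi_a$ is an isomorphism.

The kernel and cokernel of $\pi$ are therefore finitely generated graded modules with support contained in the origin, so they vanish in large degrees. Thus $\dim\B_k=\sum_L\dim\F(L)_k$ for $k\gg0$. By Theorem \ref{thm:PS} and \eqref{eq:free}, this is \eqref{eq:main}.
\end{proof}

\begin{remark}
As observed in \cite{AFRS1}, hypothesis (ii) follows from the other two. To see this here, let $0\ne a\in L\cap L'$ and $b\in L'$. Both $K$ and $[Y,Y]$ vanish at $(a,b)$. By \eqref{eq:sep}, so does $[x,y](a,b)=x(a)y(b)$, for all $x\in H$ and $y\in Y$. Hence $b\in L$, and $L'=L$.
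\end{remark}

\begin{example}
In an example from \cite{CS}, $V$ has basis $e_1,\dots,e_4$, the kernel of $\mu$ is spanned by $e_1\wedge e_2$ and $g=e_3\wedge e_1+e_4\wedge e_2$, and the only component is $L=\spn\{e_1,e_2\}$. Taking $y$ to be the third coordinate in the proof of Proposition \ref{prop:derivative}, we get $c=e_1\neq0$. So $L$ is not reduced.
\end{example}

\section{An effective bound}\label{sec:effective}

This section contains the proof of Theorem \ref{thm:effective}; nothing above depends on it. We use the Koszul complex on the Grassmannian with which Aprodu-Farkas-Papadima-Raicu-Weyman \cite{AFPRW} treated the case $\RR^1(G)=\{0\}$. In general, this complex fails to be exact along a union of smaller Grassmannians, which is identified and then blown up in \cite{AFRS2}. We compute its homology there instead, by means of the excess bundle familiar from intersection theory \cite[\S6.3]{Fu}.

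Let $n=\dim V$. Both sides of \eqref{eq:main} vanish if $n\le1$, so assume that $n\ge2$. Put $d=k-2\ge\max\{0,n-3\}$.

\subsection{Bott's theorem}
Let $U$ be a vector space of dimension $m$, with $2\le m\le n$. The Grassmannian $\Gr(U)$ of planes $P\subseteq U$ carries an exact sequence
\[
0\longrightarrow\TT\longrightarrow U^*\otimes\OO\longrightarrow\QQ\longrightarrow0,
\]
where $\QQ$ has fiber $P^*$ and $\bw^2\QQ=\OO(1)$. Write $\Sch_\lambda$ for the Schur functor of highest weight $\lambda$. For integers $\alpha_1\ge\alpha_2$ and a partition $\lambda=(\lambda_1,\dots,\lambda_{m-2})$, Bott's theorem \cite[Cor.~4.1.9]{We} says that $H^j(\Sch_\alpha\QQ\otimes\Sch_\lambda\TT)=0$ unless $j$ is the number of inversions in
\[
(\alpha_1,\ \alpha_2-1,\ c_1,\dots,c_{m-2}),\qquad c_t=\lambda_t-t-1.
\]
Here an inversion is a pair of entries of which the earlier is strictly smaller. Moreover, if $\alpha_2\ge0$, then $H^0(\Sch_\alpha\QQ)$ is the irreducible representation $\Sch_\alpha U^*$.

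In particular, $H^0(\Sym^d\QQ)=\Sym^dU^*$, and the multiplication map from $\Sym^dU^*\otimes\bw^2U^*$ to $H^0((\Sym^d\QQ)(1))$ is onto. It kills $\sum p_j\otimes w_j$ exactly when the function $\sum p_j(a)w_j(a,b)$ is zero. Therefore
\begin{equation}\label{eq:sections}
H^0\bigl(\Gr(U),(\Sym^d\QQ)(1)\bigr)=\F(U)_k.
\end{equation}

\begin{lem}\label{lem:bott}
Let $i\ge1$, and suppose that $|\lambda|\le i$ and that no part of $\lambda$ exceeds $n-m$. Then
\[
H^j\bigl(\Gr(U),(\Sym^d\QQ)(1-i)\otimes\Sch_\lambda\TT\bigr)=0\quad\text{for }j\ge i.
\]
If $\lambda=0$ and $i\ge2$, the same holds for $j=i-1$.
\end{lem}

\begin{proof}
The sequence in question is $(d+1-i,-i,c_1,\dots,c_{m-2})$, and the $c_t$ are decreasing. It has $r+s$ inversions, where $r$ of the $c_t$ exceed $-i$ and $s$ of them exceed $d+1-i$. If $s>0$, then
\[
n-m-s-1\ge c_s\ge d+2-i\ge n-1-i,
\]
so that $r+s\le m-2+s\le i-2$. Now let $s=0$. If $r\ge i$, then $c_i>-i$, whence $\lambda_i\ge2$ and $|\lambda|\ge2i$, which is excluded. Finally, if $\lambda=0$, then $c_t>-i$ only for $t\le i-2$.
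\end{proof}

\subsection{Koszul homology}
The forms in $K$ define a map $\sigma\colon K\otimes\OO(-1)\to\OO$ on $\Gr(V)$. Tensoring its Koszul complex with $(\Sym^d\QQ)(1)$ gives a complex $\CC_\bullet$ with terms
\[
\CC_i=\bw^iK\otimes(\Sym^d\QQ)(1-i).
\]

\begin{prop}\label{prop:excess}
The $i$-th homology sheaf $\HH_i$ of $\CC_\bullet$ is the direct sum, over the components $L$, of the bundles $\bw^i\EE_L\otimes(\Sym^d\QQ)(1-i)$ on $\Gr(L)$. Here $\EE_L$ is the direct sum of a trivial bundle and $\TT\otimes Y$, with $\TT$ the tautological subbundle on $\Gr(L)$ and $Y=L^\perp$.
\end{prop}

\begin{proof}
The zeros of $\sigma$ are the $0$-isotropic planes, so as a set they form the disjoint union of the $\Gr(L)$. The conormal bundle of $\Gr(L)$ in $\Gr(V)$ is $\QQ^*\otimes Y=\QQ(-1)\otimes Y$. By (i), we have $K\subseteq[H,Y]$. For $x\in H$ and $y\in Y$, the derivative of $[x,y]$ at a plane $P\subseteq L$, in the normal direction $\phi\colon P\to V/L$, is $x|_P\wedge(y\circ\phi)$. So the map to the conormal bundle induced by $\sigma$, twisted by $\OO(1)$, is the composite
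\[
K\otimes\OO\longrightarrow\bigl([H,Y]/[Y,Y]\bigr)\otimes\OO=L^*\otimes Y\otimes\OO\longrightarrow\QQ\otimes Y.
\]
By Proposition \ref{prop:derivative}, the first arrow comes from a surjection of vector spaces. Hence the composite is onto, and its kernel $\EE_L$ has the stated form.

By Nakayama's lemma, near $\Gr(L)$ the image of $\sigma$ is the ideal of this smooth subvariety. Locally, then, $K\otimes\OO(-1)$ has a basis which $\sigma$ sends to a regular sequence generating that ideal, followed by zeros. In such a basis, the Koszul complex of $\sigma$ is the tensor product of a resolution of $\OO_{\Gr(L)}$ and an exterior algebra with zero differential. It follows that restriction of cycles to $\Gr(L)$ identifies its first homology with $\EE_L(-1)$, and that multiplication identifies its $i$-th homology with $\bw^i(\EE_L(-1))$. These two maps do not depend on the basis, so the identifications are global.
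\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Place $\CC_i$ in cohomological degree $-i$. We compute the hypercohomology group $\mathbb H^0(\CC_\bullet)$ from its two spectral sequences.

The first has terms $H^j(\CC_i)$, in total degree $j-i$. By Lemma \ref{lem:bott} with $U=V$ and $\lambda=0$, all terms of total degree $0$ or $-1$ vanish, apart from $H^0(\CC_0)$ and $H^0(\CC_1)$. By \eqref{eq:sections},
\[
\mathbb H^0(\CC_\bullet)=\coker\bigl(K\otimes S_d\to\F(V)_k\bigr)=\B_k.
\]

The second has terms $H^j(\HH_i)$, again in total degree $j-i$. By the Cauchy formula \cite[Cor.~2.3.3]{We}, $\bw^p(\TT\otimes Y)=\bigoplus_{|\lambda|=p}\Sch_\lambda\TT\otimes\Sch_{\lambda'}Y$, where $\lambda'$ is the conjugate partition. So $\bw^i\EE_L$ is a sum of bundles $\Sch_\lambda\TT$ with $|\lambda|\le i$ and with all parts at most $\dim Y=n-\dim L$. By Proposition \ref{prop:excess} and Lemma \ref{lem:bott} with $U=L$, we get $H^j(\HH_i)=0$ for $j\ge i\ge1$. Thus $H^0(\HH_0)$ is the only term of total degree $0$, and no nonzero differential enters or leaves it. By \eqref{eq:sections},
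\[
\mathbb H^0(\CC_\bullet)=H^0(\HH_0)=\bigoplus\nolimits_L\F(L)_k.
\]
Comparing dimensions, and using Theorem \ref{thm:PS} and \eqref{eq:free}, we obtain \eqref{eq:main}.
\end{proof}

\end{document}
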